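\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Flocking with Two Types: Existence, Uniqueness and\\ Global Attraction of Traveling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Nguyen introduced a system of particles of two types that jump forward on $\R$ at rates $v_+$ and $v_-$. A particle changes type at a rate that depends, through a function $\varphi$, on the fraction of opposite-type particles ahead of it. They constructed a traveling wave of the mean-field limit when the jumps are exponential, $v_-=0$, and $\varphi$ is the identity. We give a necessary and sufficient condition for the existence of a wave for every jump law with finite mean, all $v_\pm$, and every non-decreasing Lipschitz $\varphi$, and we compute the tail exponents. When $\varphi$ is the identity the wave is unique. It attracts every initial law, with no moment condition, if and only if the jump law is non-arithmetic. In that case the fluid limit holds uniformly in time modulo translations, and the large-population and long-time limits commute. For non-linear $\varphi$ we show that uniqueness can fail.
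\end{abstract}

\section{Introduction}
A population of independent random walkers spreads out, unless some interaction lets the stragglers catch up. In the model of Banerjee and Nguyen \cite{BN} the interaction acts only on the internal states of the particles. A particle of type $\pm$ jumps to the right at rate $v_\pm$, with jump law $J$. It changes type at rate
\[
\alpha^\pm\mp\varphi(\text{fraction of particles that are ahead of it and of type }\mp).
\]
Particles at the back are thus more often of type $+$, which can hold the population together if $v_+>v_-$.

In \cite{BN} the empirical measure is shown to converge, on compact time intervals, to a solution of a McKean--Vlasov equation (MVE). A phase-plane analysis then produces a traveling wave and its tail exponents, under three restrictions: $J$ is exponential, $v_-=0$, and $\varphi$ is the identity. Uniqueness and stability of the wave are not addressed. General and heavy-tailed jump laws, the case $v_-\neq0$, interchange of limits, and uniform-in-time propagation of chaos are posed as open problems. We remove the three restrictions from the traveling wave theorem, and we settle the long-time questions for $\varphi$ the identity.

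\subsection{Related work}
The closest single-type model has jump rates that depend on the quantile of a particle. For it, Greenberg, Shenker and Stolyar \cite{GSS} proved attraction to a wave, when one exists, by $L^1$ contraction. Stolyar \cite{S1} proved existence for jumps with finite variance, and noted that lattice jumps obstruct convergence. He obtained the interchange of limits under a $(2+\chi)$-th moment and a positive density \cite{S2}. From \cite{S1} we take the idea of finding a wave as a fixed point for the law of a tagged particle. Our regularization and tightness arguments are different and need only a finite mean. Tagged-particle equations for other single-type waves are studied in \cite{JS}, and interaction through the center of mass in \cite{BRT,BBI}.

For linear $\varphi$ we use a closed system for the tail functions of the two types. It is the jump analogue of the reduction, in \cite{HFG}, of a two-velocity flocking model to the Ruijgrok--Wu system. It also resembles the relaxation systems whose waves were shown to be $L^1$-stable by Mascia and Natalini \cite{MN}. Combining $L^1$ contraction with an invariance principle is a classical method for viscous shocks \cite{OR}. Gallay and Scheel \cite{GS} study viscous shocks with non-integrable perturbations through entire solutions, which is also our point of view.

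\subsection{Traveling Waves}
Theorem \ref{thm:exist} gives an existence criterion that does not involve $J$. For strictly increasing $\varphi$ it is simply $v_+>v_-$. Theorem \ref{thm:unique} shows that the wave is unique when $\varphi$ is the identity, whereas a smooth increasing $\varphi$ can support waves of two different speeds. Theorem \ref{thm:tails} describes the tails. The back of the wave decays exponentially for every $J$, while the front has exactly one moment fewer than $J$.

\subsection{Long-Time Behavior and the Fluid Limit}
For $\varphi$ the identity, Theorem \ref{thm:attract} identifies the jump laws for which the wave is globally attracting. Theorem \ref{thm:particles} gives the corresponding statements for the particle system, uniformly in time. Neither result requires a density or a second moment for $J$, or any moment of the initial law.

\subsection{Future work}
We do not obtain rates of convergence, and we do not treat non-monotone $\varphi$. For non-linear $\varphi$, Theorem \ref{thm:unique}(b) rules out a globally attracting wave in general. It remains open which waves are then stable.

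\section{Problem Setup}
Let $\SSS=\R\times\{+,-\}$, and write $-\sigma$ for the type opposite to $\sigma$. Particle $i\in\{1,\dots,n\}$ has state $(x_i,\sigma_i)\in\SSS$. As in \cite{BN}, particle $j$ is \emph{ahead of} $i$ if $x_j>x_i$, or if $x_j=x_i$ and $j>i$. Put
\[
q_i=n^{-1}\#\{j:\ j\text{ is ahead of }i,\ \sigma_j\ne\sigma_i\}.
\]
If $\sigma_i=\pm$, then particle $i$ jumps by an independent copy of $Z\sim J$ at rate $v_\pm\ge0$, and flips its type at rate $\alpha^\pm\mp\varphi(q_i)$. The empirical measure on $\SSS$ is $\mu_n(t)$. The following is assumed throughout.

\begin{assumption}\label{ass}
$Z>0$ and $\E Z=1$. The constants $\alpha^\pm$ are positive. The function $\varphi$ is Lipschitz and non-decreasing on $[0,1]$, with $\varphi(0)=0$ and $\varphi(1)\le\alpha^+$.
\end{assumption}

The condition $\varphi(0)=0$ is a normalization, since constants can be absorbed in $\alpha^\pm$. We call $J$ \emph{arithmetic} if it is concentrated on $a\mathbb Z$ for some $a>0$. The function $\bar J(y)=\mathbb P(Z>y)\one_{y\ge0}$ is a probability density. With $J*f(x)=\E f(x-Z)$, we have $(\bar J*f)'=f-J*f$ for bounded $f$.

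For a probability measure $\nu$ on $\SSS$, set $\nu^\pm=\nu(\cdot\times\{\pm\})$ and $u^\nu_\pm(x)=\nu^\pm((x,\infty))$. Let $\tau_a\nu$ be the translate of $\nu$ by $a$. We use the Kolmogorov distance and its quotient by translations:
\[
\|\nu-\nu'\|=\max_\sigma\sup_x|u^\nu_\sigma(x)-u^{\nu'}_\sigma(x)|,\qquad d(\nu,\nu')=\inf_a\|\tau_a\nu-\nu'\|.
\]
Let $\beta^\pm_\nu=\alpha^\pm\mp\varphi(u^\nu_\mp)$ and
\[
\mathcal L_\nu f(x,\sigma)=v_\sigma\E[f(x+Z,\sigma)-f(x,\sigma)]+\beta^\sigma_\nu(x)[f(x,-\sigma)-f(x,\sigma)].
\]
The MVE is $\ip f{\mu(t)}=\ip f{\mu(0)}+\int_0^t\ip{\mathcal L_{\mu(r)}f}{\mu(r)}\,dr$ for $f\in C^1_b(\SSS)$.

\begin{definition}
A \emph{traveling wave} is a probability measure $\pi$ on $\SSS$, together with a speed $\gamma>0$, such that $\tau_{\gamma t}\pi$ solves the MVE. Equivalently, with $\G=\mathcal L_\pi-\gamma\partial_x$,
\begin{equation}\label{stat}
\ip{\G f}{\pi}=0\qquad\text{for all }f\in C^1_b(\SSS).
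\end{equation}
\end{definition}

For a wave we write $\rho^\pm=\pi^\pm(\R)$, $U_\pm=u^\pi_\pm$, $F_\pm=\rho^\pm-U_\pm$, $F=F_++F_-$, $H_\pm=F_\pm/\rho^\pm$ and $\beta^\pm=\beta^\pm_\pi$. Finally, put
\begin{equation}\label{corr}
r_0=\frac{\alpha^-}{\alpha^++\alpha^-},\quad h=\frac{v_+-v_-}{\alpha^++\alpha^-},\quad \gamma_0=v_+-h\alpha^+=v_-+h\alpha^-,\quad Y(x,\sigma)=x+h\one_{\sigma=+}.
\end{equation}
The corrected position $Y$ of a particle has drift $\gamma_0+h\varphi(q_i)$, whatever its type. The letters $c,C$ denote positive constants that may change from line to line.

\section{Main Results}
\subsection{Traveling Wave Solutions of the MVE}

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item[(a)] A traveling wave exists if and only if
\[
v_+>v_-\qquad\text{and}\qquad\varphi(\max\{r_0,1-r_0\})>0.
\]
\item[(b)] For every traveling wave, $\pi^\pm$ have strictly positive $C^1$ densities, $\gamma=v_+\rho^++v_-\rho^-$, $\rho^+>r_0$, and $H_+>H_-$ on $\R$.
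\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unique}
\begin{enumerate}
\item[(a)] Let $\varphi$ be the identity and $v_+>v_-$. Then the traveling wave is unique up to translation, and
\[
\rho^+=\tfrac12\Big(1-\alpha^+-\alpha^-+\sqrt{(1-\alpha^+-\alpha^-)^2+4\alpha^-}\Big).
\]
\item[(b)] Let $J$ be exponential. There are $\alpha^\pm$, $v_+>v_-=0$, and a smooth, strictly increasing, $1$-Lipschitz $\varphi$ for which two traveling waves with different speeds exist.
\end{enumerate}
\end{theorem}

Given a wave, let $M(\theta)=\E e^{\theta Z}$ and $d_\pm(\theta)=v_\pm(M(\theta)-1)-\gamma\theta$. When $M(\theta)<\infty$, let $\kappa(\theta;b^+,b^-)$ be the larger eigenvalue of
\begin{equation}\label{matrix}
\begin{pmatrix}d_+(\theta)-b^+&b^+\\ b^-&d_-(\theta)-b^-\end{pmatrix}.
\end{equation}
Set $\kappa_R=\kappa(\cdot\,;\alpha^+,\alpha^-)$ and $\kappa_L=\kappa(\cdot\,;\alpha^+-\varphi(\rho^-),\alpha^-+\varphi(\rho^+))$.

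\begin{theorem}\label{thm:tails}
Consider a traveling wave with $\varphi(\rho^-)<\alpha^+$. (This is automatic if $\varphi$ is strictly increasing.)
\begin{enumerate}
\item[(a)] The equation $\kappa_L(-\lambda)=0$ has a unique root $\lambda_L>0$, and $x^{-1}\log H_\pm(x)\to\lambda_L$ as $x\to-\infty$.
\item[(b)] As $x\to\infty$,
\[
-x^{-1}\log(1-H_\pm(x))\to\lambda_R:=\sup\{\theta\ge0:M(\theta)<\infty,\ \kappa_R(\theta)\le0\}.
\]
Moreover, $\lambda_R>0$ if and only if $M(\theta)<\infty$ for some $\theta>0$.
\item[(c)] For $q>0$, we have $\int|x|^q\,d\pi<\infty$ if and only if $\E Z^{q+1}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{BN}, setting the determinant of \eqref{matrix} to zero and removing the root $\theta=0$ gives a quadratic equation, and we recover the exponents found there. The definition of a wave in \cite{BN} asks for $C^2$ profiles, and its MVE is posed for laws with a first moment. For the identity, Theorems \ref{thm:exist} and \ref{thm:tails} show that a wave in that sense exists exactly when $v_+>v_-$ and $\E Z^2<\infty$. The assumption of a finite mean cannot be dropped: the proof of Lemma \ref{lem:basic} gives $\gamma=(v_+\rho^++v_-\rho^-)\E Z$ for any $J$.
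\end{remark}

\subsubsection{Proof Outline and Challenges}
There is no reduction to an ODE, and for non-linear $\varphi$ we have no comparison principle. We construct approximate waves by restarting a tagged particle at a small rate. The difficulty is that they could split into distant groups as this rate vanishes. We show that the rear group would be strictly faster than the front group, while Jensen's inequality gives the opposite comparison. The necessary conditions and the tails follow by testing \eqref{stat} with suitable functions of $Y$ and with exponentials.

\subsection{Global Attraction and the Uniform-in-Time Fluid Limit}
Here $\varphi$ is the identity (so $\alpha^+\ge1$), $v_+>v_-$, and $(\pi,\gamma)$ is the unique wave. The fluid limit started from $\nu$ is denoted by $S_t\nu$. It is defined in Section \ref{sec:closed} for every probability measure $\nu$ on $\SSS$, and it is the solution of the MVE whenever $\nu$ is atomless.

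\begin{theorem}\label{thm:attract}
\begin{enumerate}
\item[(a)] We have $d(S_t\nu,\pi)\to0$ as $t\to\infty$ for every $\nu$ if and only if $J$ is non-arithmetic.
\item[(b)] Suppose that $J$ is non-arithmetic, $\E Z^2<\infty$ and $\int|x|\,d\nu<\infty$. Then $\tau_{-\gamma t}S_t\nu$ converges in $1$-Wasserstein distance to the translate of $\pi$ with mean
\[
\int x\,d\nu+(v_+-v_-)\log\frac{\rho^+\nu^+(\R)+\alpha^-}{(\rho^+)^2+\alpha^-}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:particles}
Suppose that $J$ is non-arithmetic.
\begin{enumerate}
\item[(a)] If $\|\mu_n(0)-\nu\|\to0$ in probability, then $\lim_{n\to\infty}\sup_{t\ge0}\E\,d(\mu_n(t),S_t\nu)=0$.
\item[(b)] For arbitrary initial configurations, $\lim_{n\to\infty}\limsup_{t\to\infty}\E\,d(\mu_n(t),\pi)=0$.
\end{enumerate}
\end{theorem}

The hypothesis of (a) holds for independent samples from any $\nu$. It also holds whenever $\mu_n(0)$ converges weakly in probability to an atomless $\nu$, as in \cite{BN}.

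\begin{corollary}[Uniform propagation of chaos]\label{cor:poc}
Let $J$ be non-arithmetic, and let the initial states be independent with a common atomless law $\nu$. There are shifts $a_n(t)$, determined by $\mu_n(t)$, such that for all $f_1,\dots,f_k$ of bounded variation on $\SSS$,
\[
\sup_{t\ge0}\Big|\E\prod_{i=1}^kf_i\big(x_i(t)+a_n(t),\sigma_i(t)\big)-\prod_{i=1}^k\ip{f_i}{S_t\nu}\Big|\xrightarrow[n\to\infty]{}0 .
\]
\end{corollary}

\subsubsection{Proof Outline and Challenges}
Without moments, the initial law need not be at finite $L^1$ distance from the wave, and the variance is not available as a Lyapunov function. We use instead a bounded functional that measures the spread of the population on a length scale which shrinks linearly in time. Its errors are summable as soon as $\E Z<\infty$. This confines the flock, uniformly in $n$ and $t$. We then prove that every confined solution defined for all $t\in\R$ is a wave. For this we compare the solution with its own space-time translates, which are at finite $L^1$ distance from it.

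\section{Traveling Wave Solutions}
Call $f:\SSS\to\R$ \emph{Lipschitz} if $f(\cdot,+)$ and $f(\cdot,-)$ are Lipschitz and have bounded difference. Then $\G f$ is bounded and defined almost everywhere. We often use that $\G(g\circ f)\ge g'(f)\,\G f$ for convex $g$, with the reverse inequality for concave $g$.

\subsection{An Integral Formulation and Necessary Conditions}

\begin{lemma}\label{lem:basic}
For every traveling wave, $\pi^\pm$ have strictly positive $C^1$ densities $p_\pm$, and
\begin{gather}
\gamma p_\sigma(x)=v_\sigma\,\bar J*p_\sigma(x)+\int_x^\infty(\beta^{-\sigma}p_{-\sigma}-\beta^\sigma p_\sigma),\label{dens}\\
\int\beta^+p_+=\int\beta^-p_-,\qquad \gamma=v_+\rho^++v_-\rho^-,\label{bal}\\
p_\sigma(x)\ge\gamma^{-1}\int_x^\infty e^{-C(y-x)}\beta^{-\sigma}(y)p_{-\sigma}(y)\,dy.\label{duh}
\end{gather}
Moreover, \eqref{stat} holds for all Lipschitz $f$.
\end{lemma}

\begin{proof}
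Test \eqref{stat} with $\one_\sigma\int_{-\infty}^xg$, where $g\in C_c(\R)$. This gives \eqref{dens} as an identity of measures, with a bounded right side. So $\pi^\pm$ have bounded densities. The right side of \eqref{dens} is then Lipschitz, with derivative
\[
\gamma p_\sigma'=v_\sigma(p_\sigma-J*p_\sigma)+\beta^\sigma p_\sigma-\beta^{-\sigma}p_{-\sigma}.
\]
Hence $p_\sigma\in C^1$, and $(e^{-Cx}p_\sigma)'\le-\gamma^{-1}e^{-Cx}\beta^{-\sigma}p_{-\sigma}$, which gives \eqref{duh}. The test function $\one_+$ gives the first identity in \eqref{bal}. Summing \eqref{dens} over $\sigma$ gives
\begin{equation}\label{flux}
\gamma(p_++p_-)=v_+\,\bar J*p_++v_-\,\bar J*p_-,
\end{equation}
and integrating gives the second identity. In particular, some $v_\sigma$ is positive.

Let $e_\sigma$ be the supremum of the support of $\pi^\sigma$. Since $e^{-Cx}p_\sigma$ is non-increasing, $p_\sigma>0$ on $(-\infty,e_\sigma)$. If $e_\sigma<e_{-\sigma}$, then $\beta^{-\sigma}=\alpha^{-\sigma}>0$ between these points, and \eqref{duh} gives a contradiction. So $e_+=e_-$. If this point were finite, the left side of \eqref{flux} would vanish there and the right side would not. Thus $p_\pm>0$ everywhere. The last assertion follows by truncation, mollification and dominated convergence.
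\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(b) and of necessity in (a)]
By \eqref{bal},
\[
\Gamma:=\alpha^+\rho^+-\alpha^-\rho^-=(\alpha^++\alpha^-)(\rho^+-r_0)=\int\varphi(U_-)p_++\int\varphi(U_+)p_-\ge0,
\]
and $\gamma-\gamma_0=h\Gamma$. Hence
\begin{equation}\label{GY}
\G Y(x,\sigma)=h\big(\varphi(U_{-\sigma}(x))-\Gamma\big).
\end{equation}
If $h=0$ or $\Gamma=0$, then $\G Y\equiv0$. If $h<0<\Gamma$, then $\G Y>0$ for large $x$. In each case there is an $a$ with $\G Y\ge0$ on $\{Y>a\}$. Take $g(y)=(1+\max\{y-a,0\}^2)^{1/2}$. Then $\G(g\circ Y)\ge g'(Y)\G Y\ge0$. By strict convexity, the first inequality is strict on $\{Y>a\}$ for a type with $v_\sigma>0$. This contradicts \eqref{stat}. Therefore $h>0$ and $\Gamma>0$, that is, $v_+>v_-$ and $\rho^+>r_0$.

Integrating \eqref{flux} gives $\gamma F=\sum_\sigma v_\sigma\bar J*F_\sigma<v_+F_++v_-F_-$. Since
\[
v_+F_++v_-F_--\gamma F=(v_+-v_-)\rho^+\rho^-(H_+-H_-),
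\]
we obtain $H_+>H_-$.

Finally, suppose that $\varphi(a)=0$ for $a=\max\{r_0,1-r_0\}$. As $\rho^-<1-r_0\le a$, we have $\varphi(U_-)\equiv0$. Then $\Gamma>0$ forces $\rho^+>a\ge\frac12$. Choose $x_0$ with $U_+(x_0)=a$. From $\rho^-<\rho^+$ and $H_-<H_+$ we get
\[
\Gamma\le\alpha^+F_-(x_0)\le\alpha^+F_+(x_0)=\alpha^+(\rho^+-a)\le\alpha^+(\rho^+-r_0)<\Gamma,
\]
a contradiction.
\end{proof}

\subsection{Existence}
For later use we let the intrinsic rates depend on the mass of type $+$. Constant functions $a^\pm$ give the sufficiency in Theorem \ref{thm:exist}(a).

\begin{proposition}\label{prop:exist}
Let $v_+>v_-$, and let $a^\pm:[0,1]\to(0,\infty)$ be continuous with $a^+\ge\varphi(1)$. Suppose that no $r\in[0,1]$ satisfies both $a^+(r)r=a^-(r)(1-r)$ and $\varphi(r)=\varphi(1-r)=0$. Then some $(\pi,\gamma)$ is a traveling wave for the intrinsic rates $\alpha^\pm=a^\pm(\pi^+(\R))$.
\end{proposition}

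\begin{proof}
\emph{Step 1: approximate waves.} Put $r_*=\min a^-/(\min a^-+\max a^+)$ and $K=(v_++1)/(v_+r_*)$. For $\eps\in(0,1]$, let $\mathcal K_\eps$ be the set of probability measures $\nu$ with spatial density at most $K$, with $\nu^+(\R)\ge r_*$, and with $\int|x|\,d\nu\le2v_+/\eps$. This set is convex and weakly compact.

For $\nu\in\mathcal K_\eps$, let $\gamma_\nu=\sum_\sigma v_\sigma\nu^\sigma(\R)$ and $\G_\nu=\mathcal L_\nu-\gamma_\nu\partial_x$, with $\alpha^\pm=a^\pm(\nu^+(\R))$. Start the Markov process with generator $\G_\nu$ at $(0,+)$, and let $\tilde\nu$ be its law at an independent exponential time of rate $\eps$. Then
\begin{equation}\label{res}
\ip{\G_\nu f}{\tilde\nu}=\eps\big(\ip f{\tilde\nu}-f(0,+)\big).
\end{equation}
The choice $f=\one_+$ gives $\tilde\nu^+(\R)\ge r_*$. The choice $f=\int_{-\infty}^xg$, with $0\le g\in C_c(\R)$, gives $\gamma_\nu\int g\,d\tilde\nu\le(v_++1)\int g\,dx$. Also $\int|x|\,d\tilde\nu\le(\gamma_\nu+v_+)/\eps$. Thus $\tilde\nu\in\mathcal K_\eps$, and \eqref{res} extends to Lipschitz $f$.

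Weak convergence in $\mathcal K_\eps$ implies convergence of $\gamma_\nu$ and uniform convergence of the equi-Lipschitz rates $\beta_\nu^\pm$. Drive the corresponding processes by common clocks. On a bounded time interval they make the same jumps and flips with probability tending to one. So $\nu\mapsto\tilde\nu$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point $\pi_\eps$.

Taking $f=x$ in \eqref{res} shows that $\pi_\eps$ has mean zero. By Jensen's inequality,
\begin{equation}\label{jensen}
\ip{\G_{\pi_\eps}f}{\pi_\eps}\ge0\qquad\text{for convex Lipschitz $f$ depending only on $x$}.
\end{equation}

\emph{Step 2: no splitting.} Take $\eps_k\to0$ and use the index $k$ for objects attached to $\pi_{\eps_k}$. We pass to subsequences freely, so that all bounded sequences of numbers below converge. In particular, $\rho^\pm_k\to\rho^\pm$, and the intrinsic rates tend to $\alpha^\pm=a^\pm(\rho^+)$.

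Suppose that the $\pi_k$, centered at their medians, are not tight. Then, for some $\eta>0$, the distance between the $\eta$-quantile and the $(1-\eta)$-quantile tends to infinity. By the pigeonhole principle there are intervals $[c_k,c_k+L_k]$ between these quantiles with $L_k\to\infty$ and with mass tending to $0$. Let $m_1^\pm$ and $m_2^\pm$ be the limiting masses of the two types to the left and to the right of $c_k$. Put $\chi_k(x)=\min\{1,\max\{x-c_k,0\}/L_k\}$.

Use $\chi_k\one_+$ and $(1-\chi_k)\one_+$ in \eqref{res}. We find that on each side of $c_k$,
\begin{equation}\label{sides}
\int\beta_k^+\,d\pi_k^+-\int\beta_k^-\,d\pi_k^-\to0 .
\end{equation}
In particular $\alpha^-m_i^-\le\alpha^+m_i^+$, so $m_i^+>0$ for $i=1,2$.

Next take $f=\int_{-\infty}^x\chi_k$ in \eqref{jensen}. We have $\G_kf=(v_\sigma-\gamma_k)\chi_k+O(\E\min\{Z,Z^2/L_k\})$, and the error tends to $0$. Therefore
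\begin{equation}\label{frontfast}
0\le\rho^-m_2^+-\rho^+m_2^-=m_1^-m_2^+-m_1^+m_2^- .
\end{equation}
Let $B^\pm=\lim\beta_k^\pm(c_k)$. Let $E_1$ and $E_2$ be the limits of $\int|\beta_k^\sigma(x)-\beta_k^\sigma(c_k)|\,\pi_k(dx,d\sigma)$ over the left and right sides. As $\beta_k^+$ is non-decreasing and $\beta_k^-$ is non-increasing, \eqref{sides} says that
\[
E_1=B^+m_1^+-B^-m_1^-,\qquad E_2=B^-m_2^--B^+m_2^+ .
\]
By \eqref{frontfast}, $m_2^+E_1+m_1^+E_2=B^-(m_1^+m_2^--m_1^-m_2^+)\le0$. Hence $E_1=E_2=0$.

We claim the following. If $\beta_k^\sigma\ge c>0$ and $I_k$ are intervals with $\pi_k^{-\sigma}(I_k)\to0$, then $\pi_k^\sigma(I_k)\to0$. Indeed, apply \eqref{res} to $\one_{-\sigma}\min\{1,\operatorname{dist}(x,I_k^c)/\delta\}$. This gives
\[
c\,\big(\pi_k^\sigma(I_k)-2K\delta\big)\le C_\delta\,\pi_k^{-\sigma}(I_k)+\eps_k,
\]
and $\delta>0$ is arbitrary.

If $\varphi(\rho^-)>0$, there is a non-degenerate interval $[s_1,s_2]\subset(0,\rho^-)$ on which $\alpha^+-\varphi\ne B^+$. The intervals $I_k=\{s_1\le U_{-,k}\le s_2\}$ have $\pi_k^-(I_k)=s_2-s_1$. Since $E_1=E_2=0$, they also have $\pi_k^+(I_k)\to0$. This contradicts the claim with $\sigma=-$. Thus $\varphi(\rho^-)=0$, and $\beta_k^+\to\alpha^+>0$ uniformly. The same argument with the types exchanged now gives $\varphi(\rho^+)=0$. Then \eqref{sides} yields $\alpha^+\rho^+=\alpha^-\rho^-$, contrary to the hypothesis.

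\emph{Step 3: the limit.} By Step 2, translates of $\pi_k$ converge weakly along a subsequence to some $\pi$. The density bound makes the convergence of the rates uniform. For $f\in C^1_b$ the right side of \eqref{res} is at most $2\eps_k\sup|f|$ in absolute value. So \eqref{stat} holds with $\gamma=\lim\gamma_k\ge v_+r_*>0$.
\end{proof}

\subsection{Tail Asymptotics}
\begin{proof}[Proof of Theorem \ref{thm:tails}]
With $\tilde d_\pm=d_\pm-b^\pm$,
\[
\kappa=\tfrac12(\tilde d_++\tilde d_-)+\sqrt{\tfrac14(\tilde d_+-\tilde d_-)^2+b^+b^-}.
\]
This is a convex, strictly increasing function of $(d_+,d_-)$. Hence $\kappa$ is strictly convex in $\theta$ where $M$ is finite. It vanishes at $0$, with (one-sided) derivative
\[
(v_+-v_-)(b^-\rho^--b^+\rho^+)/(b^++b^-).
\]
For $\kappa_R$ this is negative, since $\Gamma>0$. For $\kappa_L$ it is positive, because \eqref{bal} gives
\[
b^-\rho^--b^+\rho^+=\int(b^--\beta^-)p_-+\int(\beta^+-b^+)p_+,
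\]
and $\Gamma>0$ means that the two rates are not both constant. Also $\kappa\ge\tilde d_+\to\infty$ as $|\theta|\to\infty$, if we set $\kappa=\infty$ where $M=\infty$. Thus $\lambda_L$ is well defined, $\lambda_R<\infty$, and $\lambda_R>0$ exactly when $J$ has an exponential moment.

Use $\kappa=\kappa_R$ for $\theta>0$ and $\kappa=\kappa_L$ for $\theta<0$. Let $\zeta$ be a positive eigenvector of \eqref{matrix}, and put $g(x,\sigma)=\zeta_\sigma e^{\theta x}$. Then $|\G g|\le Cg$, and $\G g=(\kappa(\theta)+o(1))g$ as $\theta x\to\infty$.

\emph{Upper bounds.} If $0<\theta<\lambda_R$ or $-\lambda_L<\theta<0$, then $\kappa(\theta)<0$, so $\G g\le C-cg$. Apply \eqref{stat} to $g\wedge B$ and use $\G(g\wedge B)\le\one_{g<B}\G g$. Letting $B\to\infty$ gives $\ip g\pi<\infty$.

\emph{Lower bounds.} If $\theta<-\lambda_L$, put $\G'=\G$. If $\theta>\lambda_R$, replace $Z$ by $Z\wedge N$ in the definitions of $\G$, $\kappa$ and $g$, keeping $\gamma$ and $\beta^\pm$ fixed. Take $N$ so large that $\kappa(\theta)>0$, and call the new operator $\G'$.

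In both cases $\G'g>0$ on $\{g>a\}$ for some $a$, and one jump or flip of $\G'$ multiplies $g$ by at most a constant $K\geq1$. Let $f=\max\{g\wedge B-a,0\}$. Then $\G f\ge\G'f$, since $f$ increases in $x$ when $\theta>0$. On $\{g<B/K\}$, convexity gives $\G'f\ge\one_{g>a}\G'g$. Everywhere, $\G'f\ge-CB$. So \eqref{stat} gives
\[
CB\,\pi(g\ge B/K)\ge\int_{\{a<g<B/K\}}\G'g\,d\pi\ge c>0\qquad\text{for large }B.
\]

These bounds prove (a) and (b) for $F$ in place of $H_\pm$. Both rates are bounded below, so \eqref{duh} gives $p_\sigma(x)\ge c\,\pi^{-\sigma}([x,x+1])$. Hence $F_\sigma(x)\ge cF_{-\sigma}(x)$ and $U_\sigma(x)\ge cU_{-\sigma}(x+1)$, and the two types have the same exponents.

For (c), only the right tail matters. Integrating \eqref{flux} gives $\gamma(1-F(x))\ge v_+U_+(0)\int_x^\infty\bar J$ for $x\ge0$, which proves necessity. Conversely, let $\E Z^{q+1}<\infty$ and $g=\max\{Y,0\}^{q+1}$. By \eqref{GY} and dominated convergence, $\G g/Y^q\to-(q+1)h\Gamma<0$ as $x\to\infty$. Thus $\G g\le C-c\max\{x,0\}^q$, and we conclude by testing with $g\wedge B$ as before.
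\end{proof}

\subsection{Uniqueness and Non-Uniqueness}
Put $R(u)=u_+u_--\alpha^+u_++\alpha^-u_-$. For $u,u'\in[0,1]^2$ and $w=u'-u$,
\begin{equation}\label{diffR}
R(u')-R(u)=b^-w_--b^+w_+,\qquad b^\pm=\alpha^\pm\mp\tfrac12(u_\mp+u'_\mp).
\end{equation}
When $\alpha^+\ge1$, we have $b^+\ge0$ and $b^-\ge\alpha^-$.

\begin{proof}[Proof of Theorem \ref{thm:unique}(a)]
For $\varphi$ the identity, the integral in \eqref{dens} equals $\pm R(U(x))$, where $U=(U_+,U_-)$. So
\[
-\gamma U_\pm'=v_\pm(J*U_\pm-U_\pm)\pm R(U).
\]
Letting $x\to-\infty$ gives $R(\rho^+,\rho^-)=0$. This determines $\rho^+$, and hence $\gamma$.

Let $w$ be the difference of the tail functions of two waves, translated so that $w_+(0)=0$. Put $f_\sigma=\max\{w_\sigma,0\}$. By \eqref{diffR}, almost everywhere,
\begin{equation}\label{kato}
-\gamma f_\sigma'\le v_\sigma(J*f_\sigma-f_\sigma)+b^{-\sigma}f_{-\sigma}-b^\sigma f_\sigma .
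\end{equation}
Summing over $\sigma$ shows that $\gamma(f_++f_-)-\sum_\sigma v_\sigma\bar J*f_\sigma$ is non-decreasing. It tends to $0$ at $\pm\infty$, so it is constant, and \eqref{kato} is an equality for both types. Consequently
\[
\gamma(e^{-Cx}f_+)'\le-e^{-Cx}(v_+J*f_++\alpha^-f_-).
\]
If $f_+(x_0)=0$, it follows that $f_+$, $f_-$ and $J*f_+$ vanish on $[x_0,\infty)$. Then $f_+(x_0-z)=0$ for any fixed $z>0$ in the support of $J$. Starting from $x_0=0$ and iterating, we get $w\le0$. By symmetry, $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(b)]
Take $v_+=100$, $v_-=0$, $\alpha^+=2$ and $\alpha^-=0.001$. Let $\varphi$ be smooth and strictly increasing, with
\[
\varphi(0)=0,\qquad\varphi(0.02)\le0.001,\qquad\varphi(0.03)\ge0.9,\qquad\varphi(1)\le1 .
\]
Dividing $v_+$, $\alpha^\pm$ and $\varphi$ by a large constant is a time change, and makes $\varphi$ $1$-Lipschitz.

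\emph{A slow wave.} Apply Proposition \ref{prop:exist} with $a^-\equiv0.001$ and with $a^+\ge2$ equal to $2$ on $[0,0.01]$ and to $100$ on $[0.02,1]$. By \eqref{bal},
\[
(a^+(\rho^+)-1)\rho^+\le0.001+\varphi(\rho^+).
\]
This excludes $\rho^+\ge0.02$, and then gives $\rho^+\le0.002$. So $a^+(\rho^+)=2$, and we have a wave for the original rates.

\emph{A fast wave.} Now take $a^+\equiv2$, and $a^->0$ equal to $1$ on $[0,0.1]$ and to $0.001$ on $[0.2,1]$. If $\rho^+\le0.1$, Theorem \ref{thm:exist}(b) gives $\rho^+>1/3$, which is absurd.

Suppose that $\rho^+\in[0.1,0.2]$. Since $v_-=0$, \eqref{dens} gives $p_-\le2\rho^+/\gamma=0.02$. For exponential jumps $\bar J*p_+=F_+-\bar J*F_+$. So \eqref{flux} and its integral give
\[
p_++p_-=H_+-F=\rho^-(H_+-H_-).
\]
At a maximum point of $H_+-H_-$ we have $p_+/\rho^+=p_-/\rho^-$, and hence $p_++p_-=p_-/\rho^-$. Therefore $H_+-H_-\le0.02/(\rho^-)^2<0.05$ everywhere. Choose $x_0$ with $U_+(x_0)=0.03$. Then $H_+(x_0)\ge0.7$, so $H_-(x_0)\ge0.65$. Now \eqref{bal} gives
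\[
0.4\ge2\rho^+\ge\int\beta^-p_-\ge0.9\cdot0.8\cdot0.65>0.4,
\]
a contradiction. Thus $\rho^+>0.2$, and we have a second wave for the original rates. The two speeds $100\rho^+$ differ.
\end{proof}

\section{Long-Time Behavior}
Throughout this section $\varphi$ is the identity and $v_+>v_-$.

\subsection{A Closed System and the Finite-Time Fluid Limit}\label{sec:closed}
In the MVE, replace $\beta_\nu^\pm(x)$ by $\alpha^\pm\mp\frac12(u^\nu_\mp(x)+u^\nu_\mp(x-))$. These rates are non-negative, bounded, and Lipschitz in $\nu$ for total variation. So Picard iteration gives a unique global probability-valued solution $S_t\nu$. By the product rule for Stieltjes integrals, its tail functions solve
\begin{equation}\label{closed}
\partial_tu_\pm=v_\pm(J*u_\pm-u_\pm)\pm R(u).
\end{equation}
Gr\"onwall's inequality gives $\|S_t\nu-S_t\nu'\|\le e^{Ct}\|\nu-\nu'\|$. Taking for $\nu'$ a small translate of $\nu$ shows that atomless laws stay atomless. For them $S_t\nu$ therefore solves the original MVE.

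The mass $r(t)$ of type $+$ solves $r'=R(r,1-r)$. The derivative of the right side in $r$ is at most $-\alpha^-$, so
\begin{equation}\label{mass}
|r(t)-\rho^+|\le e^{-\alpha^-t}.
\end{equation}
By \eqref{diffR}, the difference $w$ of two solutions of \eqref{closed} satisfies
\begin{equation}\label{lin}
\partial_tw_\sigma=v_\sigma(J*w_\sigma-w_\sigma)+b^{-\sigma}w_{-\sigma}-b^\sigma w_\sigma .
\end{equation}
This is the forward equation of a Markov process with jump rates $v_\pm$ and flip rates $b^\pm(t,x)$.

\begin{lemma}\label{lem:fluid}
For $t\le T$ and any initial configuration, $\E\|\mu_n(t)-S_t\mu_n(0)\|\le C_Tn^{-1/3}$.
\end{lemma}

\begin{proof}
Condition on the initial configuration. Let $u^n$ and $u$ be the tail functions of $\mu_n(t)$ and $S_t\mu_n(0)$. Each pair of opposite-type particles in $(x,\infty)$ is counted exactly once in $\sum_{i:x_i>x}q_i$. So this sum equals $nu^n_+(x)u^n_-(x)$, even in the presence of ties. Hence $u^n(\cdot,x)$ satisfies the integrated form of \eqref{closed} up to a martingale of variance at most $Ct/n$. Gr\"onwall's inequality gives $\sup_x\E|u^n(t,x)-u(t,x)|^2\le C_T/n$. The same bound follows for left limits and at $-\infty$.

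Choose $O(k)$ points such that $u_\pm(t,\cdot)$ vary by at most $1/k$ on each complementary open interval. By monotonicity, the expected supremum of $|u^n-u|$ is at most $C_T(1/k+\sqrt{k/n})$. Take $k=\lceil n^{1/3}\rceil$.
\end{proof}

\subsection{Confinement}
Let $\psi(z)=\operatorname{sgn}(z)\max\{1-||z|-1|,0\}$ and $\Phi(z)=\int_0^z\psi$. The function $\psi$ is $1$-Lipschitz and vanishes outside $(-2,2)$. We have $0\le\Phi\le1$, with $\Phi\ge\frac12$ for $|z|\ge1$ and $\Phi=1$ for $|z|\ge2$. With $Y$ as in \eqref{corr}, define
\[
\Psi_\ell(\nu)=\min_{m\in\R}\int\Phi\Big(\frac{Y-m}\ell\Big)\,d\nu .
\]
This functional is translation invariant, is continuous under weak convergence, and decreases to $0$ as $\ell\to\infty$. Also $|\Psi_\ell(\nu)-\Psi_\ell(\nu')|\le C\|\nu-\nu'\|$. A sequence $\nu_k$ is tight modulo translations if and only if $\lim_{\ell\to\infty}\limsup_k\Psi_\ell(\nu_k)=0$.

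\begin{proposition}\label{prop:conf}
There are $\eps,C,L_0>0$ and a function $\omega$ with $\omega(L)\to0$ as $L\to\infty$, such that for all $n\ge2$, $t>0$, $L\ge L_0$ and all initial data,
\[
\E\Psi_L(\mu_n(t))\le C\,\E\Psi_{\eps t}(\mu_n(0))+\omega(L),\qquad \Psi_L(S_t\nu)\le C\,\Psi_{\eps t}(\nu)+\omega(L).
\]
\end{proposition}

The restoring force comes from the following inequality.

\begin{lemma}\label{lem:force}
Let $\lambda$ be a probability measure on $\SSS$ with $\int\psi\,d\lambda=0$. Put $P=\lambda^+(\R)\lambda^-(\R)$, $A=\int|\psi|\,d\lambda$ and $\delta=\lambda(|z|\ge1)$. Then
\[
\iint\psi(z\wedge z')\,\lambda^+(dz)\lambda^-(dz')\le(\delta-P^2/4)A .
\]
\end{lemma}

\begin{proof}
We may assume $P>0$. Put $l_\pm=\lambda^\pm(\R)\ge P$. For an interval $I$, write
\[
\lambda^\pm(I)=l_\pm a_\pm,\qquad m=m(I)=l_+a_++l_-a_-,\qquad N(I)=\lambda^+\otimes\lambda^-(z\wedge z'\in I).
\]
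Let $W=a_+(1-a_-)+a_-(1-a_+)$. Then $W-a_\pm(1-a_\pm)\ge(a_+-a_-)^2\ge0$. So $a_\sigma(1-a_{\sigma'})\le W$ for all $\sigma,\sigma'$, and averaging gives $m(1-m)\le W$.

For $s\in(0,1)$ let $I_s=(s,2-s)$. The mass to the right of $I_s$ is at most $\delta$. So for $I=I_s$ we have $N(I)\le Pa_+a_-+\delta m$, that is,
\[
N(I)-Pm\le\delta m-P\big[l_+a_+(1-a_-)+l_-a_-(1-a_+)\big].
\]
The mass to the left of $-I_s$ is also at most $\delta$. So for $I=-I_s$ we have $N(I)\ge P(a_++a_--a_+a_-)-\delta m$, that is,
\[
Pm-N(I)\le\delta m-P\big[l_-a_+(1-a_-)+l_+a_-(1-a_+)\big].
\]
Both right sides are at most $\delta m-P^2m(1-m)$. Now $\psi=\int_0^1(\one_{I_s}-\one_{-I_s})\,ds$. As $\int\psi\,d\lambda=0$, each of $m(I_s)$ and $m(-I_s)$ integrates over $s$ to $A/2$. One of the two open half-lines has mass at most $\frac12$, and on that side $1-m\ge\frac12$. Integrating over $s$ proves the lemma.
\end{proof}

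\begin{proof}[Proof of Proposition \ref{prop:conf}]
\emph{Step 1: both types are present.} Let $r^\pm$ be the fractions of the two types, and let $P=r^+r^-$. The drift of $P$ is $(r^--r^+)R(r^+,r^-)-\bar\beta/n$. Here $\bar\beta\le\alpha^+r^++\alpha^-r^-+P$ is the average flip rate. Since
\[
(r^--r^+)(\alpha^-r^--\alpha^+r^+)=\alpha^+r^++\alpha^-r^--2(\alpha^++\alpha^-)P,
\]
the drift is at least $\frac12\min\{\alpha^+,\alpha^-\}-CP$ for $n\ge2$. Hence $\int_0^1\E P(t)^2\,dt\ge c_0>0$, uniformly in $n\ge2$ and in the initial state.

\emph{Step 2: one unit of time.} Fix an initial state, $\ell\ge1$ and $\eps\le1$. Write $Y_i(t)=Y(x_i(t),\sigma_i(t))$. Let $m$ be a minimizer for $\Psi:=\Psi_{\ell+\eps}(\mu_n(0))$, and put
\[
z_i=\frac{Y_i(0)-m}{\ell+\eps},\qquad A=\frac1n\sum_i|\psi(z_i)|,\qquad \Delta_i=Y_i(1)-Y_i(0).
\]
Then $\sum_i\psi(z_i)=0$, and the fraction of indices with $|z_i|\ge1$ is at most $2\Psi$.

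Realize the jumps of particle $i$ by thinning a compound Poisson process with rate $v_+$ and jump law $J$. Let $\xi_i$ be $h+2$ plus the increment of that process over $[0,1]$. The $\xi_i$ are copies of an integrable variable $\xi$ that does not depend on $n$ or on the initial state.

We have $(Y_i(1)-m)/\ell=z_i+y_i$, where $y_i=(\Delta_i+\eps z_i)/\ell$. If $|z_i|\ge2$, then $\Phi(z_i+y_i)\le\Phi(z_i)$ and $\psi(z_i)=0$. Otherwise $|y_i|\le\xi_i/\ell$, and we use
\[
\Phi(z+y)\le\Phi(z)+\psi(z)y+\min\{y^2,1\}+|\psi(z)|\,|y|\one_{|y|>1}.
\]
Since $\E\Delta_i=\gamma_0+h\int_0^1\E q_i(t)\,dt$ and $\sum_i\psi(z_i)=0$, we obtain
\begin{equation}\label{step}
\E\Psi_\ell(\mu_n(1))\le\Psi+\frac h\ell\int_0^1\E\frac1n\sum_i\psi(z_i)q_i(t)\,dt+\frac A\ell\big(2\eps+\E[\xi;\xi>\ell]\big)+\E\min\Big\{\frac{\xi^2}{\ell^2},1\Big\}.
\end{equation}

The average $n^{-1}\sum_i\psi(z_i)q_i(t)$ is $n^{-2}$ times a sum over the pairs of opposite type at time $t$. Each pair contributes $\psi(z_i)$, where $i$ is its rear member at that time. If $j$ is ahead of $i$ at a time $t\le1$, then $z_i-z_j\le\xi_j/\ell$, so $\psi(z_i)\le\psi(z_i\wedge z_j)+\xi_j/\ell$. Apply Lemma \ref{lem:force} to $\lambda=n^{-1}\sum_i\delta_{(z_i,\sigma_i(t))}$. It gives
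\[
\E\frac1n\sum_i\psi(z_i)q_i(t)\le\Big(2\Psi-\frac14\E P(t)^2\Big)A+\frac{\E\xi}\ell .
\]
Put $e(\ell)=\E\min\{\xi^2/\ell^2,1\}+h\E\xi/\ell^2$. By Step 1 and \eqref{step},
\[
\E\Psi_\ell(\mu_n(1))\le\Psi+\frac A\ell\Big(2h\Psi-\frac{hc_0}4+2\eps+\E[\xi;\xi>\ell]\Big)+e(\ell).
\]
Choose $\delta_0,\eps\in(0,1)$ and $L_0\ge1$ so that the bracket is non-positive whenever $\Psi\le\delta_0$ and $\ell\ge L_0$. Then, for every initial state and all $\ell\ge L_0$,
\begin{equation}\label{iter}
\E\big[\Psi_\ell(\mu_n(1))\wedge\delta_0\big]\le\Psi_{\ell+\eps}(\mu_n(0))\wedge\delta_0+e(\ell).
\end{equation}
When $\Psi>\delta_0$, this inequality is trivial.

\emph{Step 3: iteration.} Let $k=\lfloor t\rfloor$. Apply \eqref{iter} backward in time with $\ell=L,L+\eps,L+2\eps,\dots$. As $\Psi_L\le\delta_0^{-1}(\Psi_L\wedge\delta_0)$, we get
\[
\E\Psi_L(\mu_n(k))\le\delta_0^{-1}\Big(\E\Psi_{L+\eps k}(\mu_n(0))+\sum_{j\ge0}e(L+\eps j)\Big).
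\]
The function $e$ is non-increasing. It is integrable at infinity, because $\int_0^\infty\min\{\xi^2/\ell^2,1\}\,d\ell=2\xi$. So the sum tends to $0$ as $L\to\infty$. Passing from time $k$ to time $t$ costs at most $\E\xi/L$, and $L+\eps k\ge\eps t$. This proves the first inequality. The second follows from Lemma \ref{lem:fluid}, on approximating $\nu$ in $\|\cdot\|$ by empirical measures.
\end{proof}

\subsection{Entire Solutions}
Let $\mathcal E$ be the class of probability-valued solutions $(\mu(t))_{t\in\R}$ of \eqref{closed} with $\Psi_L(\mu(t))\le\omega(L)$ for all $t\in\R$ and $L\ge L_0$. It is invariant under translations of space and time. We write $s=u_++u_-$.

\begin{lemma}\label{lem:compact}
Let $\mu_k$ solve \eqref{closed} on $[-t_k,\infty)$, where $t_k\to\infty$. Suppose that $\limsup_k\Psi_L(\mu_k(t))\le\omega(L)$ for all $t$ and $L\ge L_0$. Then, after spatial translations and along a subsequence, $\mu_k(t)\to\mu(t)$ weakly for every $t$, where $\mu\in\mathcal E$.
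\end{lemma}

\begin{proof}
Translate so that $\{\mu_k(0)\}$ is tight. The function $s_k$ is non-decreasing in time, and $\int(s_k(t',x)-s_k(t,x))\,dx\le v_+(t'-t)$ for $t<t'$. Thus $\{\mu_k(t)\}$, which is tight modulo translations, cannot drift to infinity. It is therefore tight for each $t$.

The tail functions are Lipschitz in $t$, uniformly in $k$ and $x$. Helly's theorem at rational times gives a subsequence that converges for all $t$ and all $x$ outside a countable set. By bounded convergence, the limit solves the integrated form of \eqref{closed} for almost every $x$. By right-continuity it does so for every $x$. The bound on $\Psi_L$ passes to the limit.
\end{proof}

\begin{proposition}\label{prop:liouville}
If $J$ is non-arithmetic, then every element of $\mathcal E$ has the form $\tau_{a+\gamma t}\pi$.
\end{proposition}

\begin{proof}
By \eqref{mass}, each $\mu\in\mathcal E$ has the constant masses $\rho^\pm$. Fix $T>0$ and put
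\[
w(t,x)=u(t+T,x+\gamma T)-u(t,x).
\]
We first dominate $w$ by an integrable function. Let $j=J*s-s$. Then $0\le J*u_\sigma-u_\sigma\le j$ and $\int j(t,x)\,dx=1$. By \eqref{closed},
\[
\partial_tR(u)=-(\alpha^+-u_-+\alpha^-+u_+)R(u)+O(j),
\]
and the bracket is at least $\alpha^-$. Since the solution is entire, $|R(u(t,x))|\le C\int_0^\infty e^{-\alpha^-r}j(t-r,x)\,dr$. Hence $|w_\pm(t,x)|\le D(t,x)$, where
\[
D(t,x)=s(t+T,x)-s(t+T,x+\gamma T)+C\int_t^{t+T}\Big(j(t',x)+\int_0^\infty e^{-\alpha^-r}j(t'-r,x)\,dr\Big)dt' .
\]
The integral $\int D(t,x)\,dx$ is a finite constant, the same for all $t$ and all $\mu\in\mathcal E$. Moreover,
\begin{equation}\label{zero}
\int(w_++w_-)\,dx=-\gamma T+T(v_+\rho^++v_-\rho^-)=0 .
\end{equation}

Let $\Lambda=\sup_{\mu\in\mathcal E}\|w(1)\|_{L^1(\SSS)}<\infty$. Apply Lemma \ref{lem:compact} to a maximizing sequence. Both $w(1)$ and $D(1)$ converge almost everywhere, and the integral of $D(1)$ does not change. By the generalized dominated convergence theorem, the supremum is attained at some $\mu\in\mathcal E$.

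For this $\mu$, \eqref{lin} gives $w(1)=Qw(0)$, where $Q$ is the transition operator of a Markov process. So $Q$ preserves positivity and mass. Let $f$ and $g$ be the positive and negative parts of $w(0)$. By time invariance of $\mathcal E$,
\[
\Lambda=\|Qf-Qg\|_{L^1}\le\|f\|_{L^1}+\|g\|_{L^1}\le\Lambda .
\]
Hence $Qf\wedge Qg=0$ almost everywhere.

Put $\bar f=f_++f_-$ and $\bar g=g_++g_-$. The flip rates are bounded, $b^-\ge\alpha^-$, and $v_+>0$. Consider the paths that first flip to type $+$, if necessary, and then make exactly $k$ jumps. They show that $(Qf)_+\ge c_kJ^{*k}*\bar f$ for every $k\ge0$, with $c_k>0$, and likewise for $g$. Let $\Sigma_k\sim J^{*k}$ and $\Sigma'_l\sim J^{*l}$ be independent. Then for all $k,l\ge0$,
\[
\E\,\Theta(\Sigma_k-\Sigma_l')=0,\qquad\text{where}\quad\Theta(z)=\int\bar f(x)\bar g(x+z)\,dx .
\]
The function $\Theta$ is continuous and non-negative. It therefore vanishes on the group generated by the support of $J$, and this group is dense. So $\int\bar f\int\bar g=\int\Theta=0$. By \eqref{zero}, $f=g=0$, and $\Lambda=0$.

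As $T$ is arbitrary, every element of $\mathcal E$ satisfies $u(t,x)=u(0,x-\gamma t)$. Since $u$ is Lipschitz in $t$, the measure $\mu(0)$ is atomless, so it is a traveling wave. Theorem \ref{thm:unique}(a) completes the proof.
\end{proof}

\subsection{Attraction and Interchange of Limits}

\begin{proof}[Proof of Theorem \ref{thm:attract}(a)]
Let $J$ be non-arithmetic. We prove the stronger statement that
\begin{equation}\label{unif}
d(S_{t_k}\nu_k,\pi)\to0\quad\text{if $t_k\to\infty$ and $\{\nu_k\}$ is tight modulo translations.}
\end{equation}
By Proposition \ref{prop:conf}, Lemma \ref{lem:compact} applies to $\mu_k(t)=S_{t_k+t}\nu_k$. By Proposition \ref{prop:liouville}, every subsequence of $S_{t_k}\nu_k$ has a further subsequence that converges weakly to $\pi$ after translations. As $\pi$ is atomless, this convergence holds in $\|\cdot\|$. This proves \eqref{unif}.

Conversely, let $J$ be concentrated on $a\mathbb Z$, and let $\nu$ be uniform on $[0,a/2]\times\{+\}$. Then $S_t\nu$ gives no mass to any interval $(a/2,a)+ka$ with $k\in\mathbb Z$. Since $\pi$ has a positive continuous density, every translate of $\pi$ gives mass at least a fixed $c>0$ to one of them. Hence $\inf_td(S_t\nu,\pi)>0$.
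\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attract}(b)]
The mean of $\tau_{-\gamma t}S_t\nu$ is $\int x\,d\nu+(v_+-v_-)\int_0^t(r-\rho^+)$. Since $r'=-(r-\rho^+)(r+\alpha^-/\rho^+)$, it converges to the stated value. By (a), it remains to show that $|x|$ is uniformly integrable under $\tau_{-\gamma t}S_t\nu$.

For $b\in\R$, let $w(t,x)=u(t,x)-U(x-\gamma t-b)$. Let $f$ be the positive part of $w$ or of $-w$. By \eqref{lin}, $\partial_t(f_++f_-)\le\sum_\sigma v_\sigma(J*f_\sigma-f_\sigma)$. So $I(t)=\int_{-t}^\infty(f_++f_-)\,dx$ satisfies
\[
I(t)\le I(t_0)+(1+v_+)\int_{t_0}^t\sup_{x\le-t'}(f_++f_-)(t',x)\,dt' .
\]
For $x\le-t$, \eqref{mass} and the monotonicity of $s$ in time give
\[
w_\sigma\le e^{-\alpha^-t}+F(-t-b),\qquad -w_\sigma\le e^{-\alpha^-t}+1-s(0,-t).
\]
Both bounds are integrable in $t$, because $\pi$ and $\nu$ have first moments.

For the positive part of $-w$, we have $I(t_0)\to0$ as $b\to-\infty$. For the positive part of $w$, as $b\to\infty$,
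\[
I(t_0)\to\sum_\sigma\int_{-t_0}^\infty\max\{u_\sigma(t_0,x)-\rho^\sigma,0\}\,dx\le C(1+t_0)e^{-\alpha^-t_0}.
\]
The last bound uses \eqref{mass} and Markov's inequality, as $\int|x|\,dS_{t_0}\nu\le C(1+t_0)$.

Given $\eta>0$, we can therefore choose $t_0$, and then a value of $b$ for each sign, so that $I(t)\le\eta$ for all $t\ge t_0$. In addition, $\int_{-\infty}^{-t}(1-s(t,x))\,dx\le\int_{-\infty}^{-t}(1-s(0,x))\,dx\to0$. Thus the integrated tails of $\tau_{-\gamma t}S_t\nu$ are bounded, for large $t$, by those of two fixed translates of $\pi$ plus $2\eta$. Uniform integrability follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}]
Fix $\eta>0$, and choose $L_j\ge L_0$ with $\sum_{j\ge1}j\,\omega(L_j)\le\eta$. There is an integer $T$ such that
\[
\Psi_{L_j}(\lambda)\le1/j\ \text{ for all }j\le T\qquad\Longrightarrow\qquad d(S_T\lambda,\pi)\le\eta .
\]
Otherwise the counterexamples for $T=1,2,\dots$ would be tight modulo translations, contradicting \eqref{unif}.

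For $t>T$, apply this to $\lambda=\mu_n(t-T)$. Markov's inequality and Proposition \ref{prop:conf} bound the probability that the hypothesis fails. Lemma \ref{lem:fluid} compares $\mu_n(t)$ with $S_T\lambda$. As $d\le1$, we obtain for all $n\ge2$
\begin{equation}\label{master}
\E\,d(\mu_n(t),\pi)\le2\eta+C_T\Big(n^{-1/3}+\E\Psi_{\eps(t-T)}(\mu_n(0))\Big).
\end{equation}
For fixed $n$ the last expectation tends to $0$ as $t\to\infty$. This proves (b).

In the setting of (a), that expectation is at most $\Psi_{\eps(t-T)}(\nu)+C\E\|\mu_n(0)-\nu\|$. By \eqref{master} and Theorem \ref{thm:attract}(a), there is a $T'$ with
\[
\limsup_{n\to\infty}\sup_{t\ge T'}\E\,d(\mu_n(t),S_t\nu)\le4\eta .
\]
For $t\le T'$, use Lemma \ref{lem:fluid} and $\|S_t\mu_n(0)-S_t\nu\|\le e^{CT'}\|\mu_n(0)-\nu\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poc}]
Each position is the initial position plus a partial sum of a sequence independent of the initial data. Since $\nu$ is atomless, ties almost surely never occur, and the system is exchangeable. Choose $a_n(t)$ as a measurable function of $\mu_n(t)$ with
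\[
\|\tau_{a_n(t)}\mu_n(t)-S_t\nu\|\le d(\mu_n(t),S_t\nu)+1/n .
\]
By exchangeability, the expectation in the corollary equals $\E\prod_i\ip{f_i}{\tau_{a_n(t)}\mu_n(t)}+O(k^2/n)$. Integration against a function of bounded variation is Lipschitz for $\|\cdot\|$. The claim now follows from Theorem \ref{thm:particles}(a).
\end{proof}

\end{document}
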